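# Graceful exit to a radiation era in noncommutative Brans–Dicke cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rasouli and Moniz proposed, from numerical vacuum solutions, that the bracket $\{\ln a,\phi\}=\theta$ lets kinetic inflation in Brans–Dicke (BD) theory exit towards a radiation era. We add matter, shear and a variable coupling $\omega(\phi)$ to this model and treat it analytically. On the branch they considered, acceleration does end, but no standard radiation era can follow, and any amount of dust or radiation turns their solutions into a big crunch. The other branch succeeds. For every constant $\omega>-3/2$, we find a sharp condition for an initially empty universe to have no particle horizon and to admit reheating into a long radiation era with a frozen gravitational constant. These universes bounce and are past geodesically complete. With a suitable $\omega(\phi)$ and a tuned initial momentum, the bounce is followed by arbitrarily long kinetic inflation in both the Jordan and Einstein frames. The inflation exits to an arbitrarily long radiation era in which $\omega$ takes any prescribed positive value.

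## I. Introduction

In BD theory [1], the gravitational constant is the inverse of a scalar field $\phi$. Levin showed that the kinetic energy of this field can accelerate the expansion without a potential [2]. She also showed that this alone does not give successful inflation, for any $\omega(\phi)$ [3]. The vacuum solutions form two branches. The D branch contracts in the Einstein frame and cannot be joined to our Universe. The X branch expands in that frame, but always decelerates there. Related obstructions are known in string cosmology [4,5].

Noncommutative minisuperspace models [6] offer a possible way out. Rasouli and Moniz [7] imposed $\{\ln a,\phi\}=\theta$ and found an exponential warp factor in the vacuum scale factor. Their numerical D-branch solutions, with $\theta<0$ and $\omega<0$, pass from acceleration to deceleration, which they interpreted as an exit towards a radiation era. The equations were written for variable $\omega$ in [8], but studied only for constant $\omega$. A deformation of the momentum bracket gave a numerical exit on the X branch [9]. None of these solutions contains radiation. A fluid was included in a study of BD collapse in a deformed phase space [10], which reported a bounce for positive $\omega$.

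In this work we keep the bracket of [7] and ask whether the exit leads to an actual radiation era, with the usual Friedmann equation and a constant $\phi$. We prove that it cannot on the D branch, and that it can on the X branch. The successful solutions need no potential, allow shear, and do not require $\omega$ to be small or negative. As in pre-big-bang cosmology [11], an early contraction removes their particle horizon. For variable $\omega$ we also obtain inflation that solves the horizon problem by itself.

Section II gives the field equations. Section III treats the two branches, and Sec. IV constructs the inflationary solutions. Section V summarizes the results and their limitations.

## II. Noncommutative cosmological equations with matter and shear

Let us take the Bianchi I metric

$$ds^2=-\mathcal N^2dt^2+\sum_i a_i^2dx_i^2,\qquad a_i=ae^{\beta_i},\quad \sum_i\beta_i=0,\quad a=e^\alpha ,$$

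and the Lagrangian $\phi R-(\omega/\phi)(\nabla\phi)^2-\rho$, with $\phi>0$ and $\omega(\phi)>-3/2$. The energy density $\rho(\alpha,\phi)\ge0$ includes the factor $16\pi$ and any potential. The pressure is $p=-\rho-\frac13\partial_\alpha\rho$, and we assume $|p|\le\rho$. With $\xi=\sqrt{1+2\omega/3}$, the reduced Lagrangian is

$$L=\frac{a^3\phi}{\mathcal N}\Big[-6\Big(\dot\alpha+\frac{\dot\phi}{2\phi}\Big)^2+\frac32\xi^2\frac{\dot\phi^2}{\phi^2}+\sum_i\dot\beta_i^2\Big]-\mathcal Na^3\rho .$$

Let $P_\alpha$, $P_\phi$ and $\pi_i$ be the momenta, with $\sum\pi_i=0$, and define

$$\Pi=-P_\alpha,\qquad s=\frac{2\phi P_\phi+\Pi}{\xi},\qquad S^2=6\sum_i\pi_i^2,\qquad U=12\phi a^6\rho .$$

The Hamiltonian is $\mathcal N\mathcal C/(12a^3\phi)$, and the constraint reads

$$\mathcal C=\tfrac12\left(s^2+S^2-\Pi^2\right)+U=0. \tag{2.1}$$

For $S=0$ this is the Hamiltonian of [7], except for the sign of the fluid term, which is set to zero in the solutions of that paper. Our sign gives $6\phi H^2=\rho$ in the limit of general relativity.

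We set $\{\alpha,\phi\}=\theta$ and leave all other brackets canonical. From now on $t$ is cosmic time, $H=\dot\alpha$, and a prime denotes $d/d\tau$, where $dt=12a^3\phi\,d\tau$. Subscripts on $U$ and $\mathcal C$ are partial derivatives. The $\pi_i$ are constant, $\beta_i'=6\pi_i$, and

$$\Pi'=U_\alpha,\qquad P_\phi'=-\mathcal C_\phi,\qquad \frac{\phi'}{\phi}=\frac{2s}{\xi}-\frac{\theta U_\alpha}{\phi},\qquad \alpha'=\Pi-\frac s\xi+\theta\,\mathcal C_\phi . \tag{2.2}$$

With $\nu=d\ln\xi/d\ln\phi$, we have

$$\phi\,\mathcal C_\phi=(1-\nu)s^2-\frac{s\Pi}{\xi}+\phi U_\phi,\qquad s'=\frac{U_\alpha-2\phi U_\phi}{\xi}+\frac{\theta U_\alpha}{\phi}\Big[\frac\Pi\xi-(1-\nu)s\Big]. \tag{2.3}$$

Since $U_\alpha=36\phi a^6(\rho-p)$, the constraint gives $0\le\Pi'\le6U\le3\Pi^2$. Thus $1/\Pi$ has a bounded derivative, and **the sign of $\Pi$ never changes**. We call $\Pi<0$ the D branch and $\Pi>0$ the X branch. For $\theta=0$ this agrees with [3]. We measure the strength of the deformation by

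$$\chi=\theta\,\Pi/\phi .$$

It remains to say what a successful exit must reach. Let $q=-a\ddot a/\dot a^2$ and $0<\delta<1$. A **$\delta$-radiation era** is a time interval on which $H>0$, $\omega$ is constant, $\rho\propto a^{-4}$ does not depend on $\phi$, and

$$\Big|\frac{6\phi H^2}{\rho}-1\Big|\le\delta,\qquad |q-1|\le\delta,\qquad \Big|\frac{\dot\phi}{H\phi}\Big|\le\delta,\qquad \int\Big|\frac{\dot\phi}{\phi}\Big|dt\le\delta. \tag{2.4}$$

Its length $N$ is the increase of $\ln a$ over the interval.

## III. Gravity-driven acceleration and its exit on the two branches

In vacuum, $\Pi$, $s$ and $S$ are constant for any $\omega(\phi)$, and $(\alpha+\theta P_\phi)'=\Pi-s/\xi$. For $s\ne0$ this gives

$$\alpha=\int\Big(\frac{\xi\Pi}{s}-1\Big)\frac{d\phi}{2\phi}+\zeta,\qquad \zeta\equiv-\theta P_\phi=-\frac{\theta(\xi s-\Pi)}{2\phi},\qquad dt=\frac{6\xi a^3}{s}\,d\phi . \tag{3.1}$$

For constant $\omega$ we recover the warped power law of [7], now with shear:

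$$a=a_0\phi^ge^\zeta,\qquad 2g+1=\frac{\xi\Pi}{s},\qquad \phi\propto e^{2s\tau/\xi},\qquad a^2\phi\propto e^{2\Pi\tau+2\zeta}. \tag{3.2}$$

The last two relations also hold for $s=0$. Using $H=(g-\zeta)\dot\phi/\phi$ and $\dot\phi\propto a^{-3}$, we find

$$\frac{\ddot a}{a}=\frac{\dot\phi^2}{2\phi^2}\left[(2g+1)-(2g+1-2\zeta)^2\right]. \tag{3.3}$$

### A. Case I: the D branch

The solutions of [7] have $\xi<1$, $\theta<0$ and $s=\Pi<0$. Then $\phi$ decreases, $H>0$, and $\zeta$ grows from $0$ to $\infty$. By (3.3), acceleration ends exactly once, at

$$\zeta=\tfrac12\big(\xi+\sqrt\xi\big).$$

This proves the transition seen numerically in [7], for all $-3/2<\omega<0$. However, (3.3) also gives $q\to2$ at late times, whereas radiation requires $q=1$. Adding radiation does not help.

**Result 1.** *For any $\theta$, any shear and any earlier history, a $\delta$-radiation era on the D branch has*

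$$N\le\left(2\xi+\tfrac12\right)\delta. \tag{3.4}$$

To see this, put $W=\sqrt{2U}$ and $K=\xi\theta U/\phi$. During the era, $W\propto a\sqrt\phi$ and $K\propto a^2$. Hence the Euclidean norm of $(K,W)$ grows by a factor of at least $e^{N-\delta/2}$.

Since $U_\alpha=2U$, Eq. (2.2) gives $s=K+\xi\phi'/(2\phi)$. Moreover, $\alpha'^2=W^2\cdot6\phi H^2/\rho$. Therefore (2.4) implies

$$s=K+\mu W,\qquad |\mu|\le\xi\delta .$$

The linear map $(K,W)\mapsto(K+\mu W,W)$ and its inverse have norm at most $1+\xi\delta$. So the norm of $(s,W)$ grows by a factor of at least $e^{N-\delta/2}(1+\xi\delta)^{-2}$.

On the other hand, $s^2+W^2=\Pi^2-S^2$ decreases, because $\Pi<0$ and $\Pi'>0$. It follows that $N\le\delta/2+2\ln(1+\xi\delta)$, which gives (3.4).

For the parameters of [7] we can also determine what happens instead.

**Result 2.** *Let $-3/2<\omega<0$ be constant, $\theta<0$ and $S=0$. Let $\rho(\alpha)>0$ satisfy $0\le p\le\rho/3$. Then every D-branch solution reaches $a=0$ at a finite future time, however small $\rho$ is initially.*

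*Reduction.* Define

$$\gamma=\frac{U_\alpha}{U}\in[2,3],\qquad r=\frac s\Pi\in(-1,1),\qquad w=-2\theta P_\phi=\chi(1-\xi r)>0 .$$

Use the increasing time $z$ given by $dz=-U\,d\tau/\Pi$. From (2.1)–(2.3),

$$\frac{d\ln|\Pi|}{dz}=-\gamma,\qquad \frac{dr}{dz}=\gamma r-\frac{\gamma-2+\gamma w}{\xi},\qquad \frac{d\ln w}{dz}=f(r)\equiv\frac{2(2r-\xi-\xi r^2)}{\xi(1-r^2)(1-\xi r)}, \tag{3.5}$$

and

$$a^6\rho=\frac{|\Pi|\,w\,(1-r^2)}{24|\theta|(1-\xi r)}. \tag{3.6}$$

The function $f$ has a single zero $r_*\in(0,1)$. It is negative below $r_*$ and positive above.

*The quantity $w$ is bounded to the future.* Where $r\le0$, both $r$ and $w$ decrease, so an orbit that enters this region stays there with $w$ bounded. Where $w\ge2$, we have $dr/dz\le\gamma(1-w)\le-w$, and hence $|dw/dr|\le|f|$.

Put $I=\int_0^{r_*}|f|\,dr$. Suppose that $w=w_1>2+I$ at some time, with $r=r_1>0$. As long as $r$ remains positive, it decreases and

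$$2<w_1-I\le w\le w_1+\int_0^{r_1}|f|\,dr .$$

If $r$ reaches zero, the first observation applies. Thus $w$ is bounded in every case.

*The lifetime is finite.* By (3.6), $a^6\rho$ is bounded. Its logarithmic derivative with respect to $\alpha$ lies in $[2,3]$. Hence $a$ is bounded, and $a\to0$ exactly when $a^6\rho\to0$. Since $a^3\rho$ is a nonincreasing function of $a$, the rate $\dot\Pi=\gamma a^3\rho$ has a positive lower bound. As $\Pi$ stays negative, the solution ends at a finite $t$.

*The end is a crunch.* If $z\to\infty$, then $\Pi\to0$, and (3.6) gives $a\to0$. Otherwise $z$ tends to a finite $z_e$, and $\Pi$ has a nonzero limit. Since $dr/dz$ is bounded, $r$ has a limit $r_e$.

If $|r_e|<1$, then $w$, $\phi$ and $a$ have finite positive limits, and the solution could be continued. If $r_e=1$, then $1-r=O(z_e-z)$, so $\int f\,dz=+\infty$, contradicting the bound on $w$. Therefore $r_e=-1$, and (3.6) again gives $a\to0$. This proves Result 2.

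### B. Case II: the X branch

In Case I, $|\chi|$ grows as $\phi$ decreases, so the deformation becomes more important with time. Let us now consider solutions in which $\phi$ increases and the deformation fades before radiation appears.

We model reheating, within the Hamiltonian framework, by

$$\rho=\frac{\rho_*\,j(\sigma)}{a^4},\qquad \sigma=\ln\frac{\phi}{\phi_1}. \tag{3.7}$$

Here $\rho_*>0$, and $j$ is any smooth nondecreasing function with $j=0$ for $\sigma\le0$ and $j=1$ for $\sigma\ge\ln2$. Radiation is created as $\phi$ crosses $[\phi_1,2\phi_1]$ and is conserved afterwards. We take $\omega$ constant for $\phi\ge\phi_1$, and define

$$r=\frac s\Pi,\qquad k=\frac S\Pi,\qquad E=\frac{12\rho_*a^2\phi}{\Pi^2},\qquad \Omega=2Ej=1-r^2-k^2 .$$

In the time $du=\Pi\,d\tau$, with subscripts denoting derivatives, Eqs. (2.2) and (2.3) become

$$\begin{aligned}
\sigma_u&=2r/\xi-\chi\Omega, &\qquad r_u&=-\Omega\big[(1+\chi)r-\chi/\xi\big]-2Ej_\sigma/\xi,\\
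k_u&=-\Omega k, & E_u&=2E\big[1-\Omega+\chi(r^2-r/\xi+Ej_\sigma)\big],\\
\chi_u&=\chi(\Omega-\sigma_u), & v\equiv\alpha_u&=1-r/\xi+\chi\big(r^2-r/\xi+\Omega/2+Ej_\sigma\big).
\end{aligned}\tag{3.8}$$

This smooth system does not contain $\theta$, $\rho_*$ or $\phi_1$. Its invariant set $\chi=0$ is the commutative theory, whose radiation solutions are well known [12]. A subscript $1$ will now denote values at $\phi=\phi_1$.

**Result 3.** *Fix $\delta$ and $r_1\in(0,1]$. For each sufficiently small $E_1>0$ there is a constant $C$ such that, for all sufficiently small $\chi_1\ne0$, the X-branch solution contains a $\delta$-radiation era with*

$$N\ge\ln(1/|\chi_1|)-C. \tag{3.9}$$

*Approach to radiation domination.* For $\chi=E=0$, the ratio $r$ is constant and $\sigma$ grows linearly. By continuity, the orbit with $\chi=0$ and small $E_1>0$ reaches $\sigma>\ln4$ with $r>0$. From then on it obeys

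$$\Omega_u=2\Omega(1-\Omega),\qquad r_u=-\Omega r,\qquad \sigma_u>0 .$$

So for any $\epsilon>0$ there is a finite time $u_*$ at which $|r|,|k|<\epsilon$ and $\sigma>\ln4$. By continuous dependence on the data, these inequalities hold at $u_*$ for all small $\chi_1$. The ratio $\chi(u_*)/\chi_1=\exp\int(\Omega-\sigma_u)du$ is bounded above and away from zero.

*Duration.* Put $c=\xi/(2+2\xi)$ and consider the region

$$|r|\le\epsilon,\qquad |k|\le\epsilon,\qquad |\chi|\le c\epsilon,\qquad \sigma\ge\ln2 .$$

There $|k|$ does not increase, and

$$|r|_u\le-\Omega\big[\,|r|-(1+1/\xi)|\chi|\,\big]. \tag{3.10}$$

The orbit therefore cannot leave through $|r|=\epsilon$ or $|k|=\epsilon$. For small $\epsilon$ we also have $\Omega\ge\frac12$ and $\frac12\le(\ln|\chi|)_u\le2$. Hence $\int|\chi|du\le2c\epsilon$ over the time spent in the region. Integrating (3.10) gives $\int|r|du\le4\epsilon$, and so

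$$\int|\sigma_u|\,du\le(8/\xi+2c)\,\epsilon .$$

We choose $\epsilon$ so that this is below $\min(\delta,\ln2)$. The orbit then leaves only when $|\chi|$ reaches $c\epsilon$. Since $a^2\propto\Omega\chi^2\phi$, the expansion in the region is

$$N=\ln\frac{c\epsilon}{|\chi(u_*)|}+O(\epsilon),$$

which gives (3.9).

*The conditions (2.4).* From $H=\Pi v/(12a^3\phi)$ we obtain

$$\frac{6\phi H^2}{\rho}=\frac{v^2}{\Omega},\qquad \frac{\dot\phi}{H\phi}=\frac{\sigma_u}{v},\qquad q=2-\frac1v\Big(\Omega-\sigma_u+\frac{v_u}{v}\Big).$$

For $j=1$, these are smooth functions of $(r,k,\chi)$ near the origin, where they equal $1$, $0$ and $1$, and where $v=1$. Thus (2.4) holds throughout the region if $\epsilon$ is small enough. This proves Result 3.

We can now single out the successful solutions for constant coupling. We say that there is no particle horizon if every past light cone covers all of space.

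**Result 4.** *Let $\omega>-3/2$ be constant, and consider solutions that are empty before some time. For the momenta of that vacuum stage, consider the condition*

$$\Pi>0,\qquad s>0,\qquad \theta\,(\xi s-\Pi)<0. \tag{3.11}$$

*(a) Whatever the reheating law, (3.11) is necessary for a solution to have no particle horizon and a $\delta$-radiation era longer than the bound (3.4).*

*(b) Every solution obeying (3.11) has no particle horizon and is past complete for timelike and null geodesics. Its curvature tends to zero in the past.*

*(c) Take the reheating law (3.7) and any ratio $s/\Pi$ allowed by (3.11). For any $\delta$ and $N$, there are solutions with this ratio that contract, bounce, expand with acceleration, and then enter a $\delta$-radiation era of length at least $N$. All nearby solutions behave in the same way.*

For (a), Result 1 excludes $\Pi<0$, and $\Pi=0$ forces $\rho=0$ at all times. So $\Pi>0$. If either of the other two inequalities fails, (3.2) shows that $\zeta$ is bounded above as $\tau\to-\infty$. Then

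$$\int dt/a=\int12a^2\phi\,d\tau$$

converges in the past. At least one axis has $\beta_i'\le0$. Along it, $\int dt/a_i$ converges too, so there is a horizon.

For (b), $\zeta$ tends to $+\infty$ exponentially in $|\tau|$, while $\ln\phi$ and $\ln a_i-\zeta$ are linear in $\tau$. Hence all $a_i\to\infty$, and both $\int dt$ and $\int dt/\max_ia_i$ diverge in the past. The second divergence excludes a horizon.

Along a causal geodesic, the squared derivative of $t$ with respect to the affine parameter is a constant plus $\sum\kappa_i^2/a_i^2$, with constant $\kappa_i$. This is bounded in the past, so the geodesic is past complete. The curvature components in the comoving orthonormal frame are polynomials in $H_i=\dot a_i/a_i$ and $\dot H_i$, without a constant term. These quantities are bounded by $e^{-3\zeta+O(|\tau|)}$ and tend to zero.

For (c), $\Pi$ and $a_0$ are free at fixed $s/\Pi$, so we can choose $E_1$ and then $\chi_1$ as in Result 3. The Hubble rate is negative in the far past and positive in the radiation era. Thus $\dot a$ passes through zero and rises to positive values, and this acceleration has ended by the time $q\ge1-\delta$. Applying Result 3 with $\delta/2$ and $N+1$ shows that the conclusion survives small changes of the data. This proves Result 4.

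Condition (3.11) has no solution for $\theta=0$. Without shear it reduces to $s=\Pi>0$ and $\theta\omega<0$. For $\theta<0$, the sign used in [7], it requires $\Pi>0$, $s>0$ and

$$\omega>0,\qquad \frac{S^2}{\Pi^2}<\frac{2\omega}{2\omega+3}.$$

For $\omega>4\times10^4$, as required by the Cassini measurement [13], this excludes only shear fractions within $4\times10^{-5}$ of the maximum.

## IV. Kinetic inflation

In Result 4, the horizon is removed by the contraction, and the accelerated phase may be short. Let us show that a variable coupling also gives long inflation.

The Einstein-frame scale factor is $\tilde a=a\sqrt\phi$, and its expansion rate is $\tilde a\tilde H=a(H+\dot\phi/2\phi)$. Take $S=0$ and $s=\Pi>0$, and put $F=(\xi-1)/(2\phi)$. Equation (3.1) gives

$$\alpha=\int F\,d\phi-\theta\Pi F,\qquad \tilde a\tilde H=\frac{\Pi\,b}{12\,\tilde a^2},\qquad b=1-\frac{2\theta\Pi\phi}{\xi}\frac{dF}{d\phi}. \tag{4.1}$$

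For $\theta=0$ we have $b=1$, so $\tilde a\tilde H$ decreases for every $\omega(\phi)$. This is Levin's obstruction [3]. For $\theta\neq0$, the factor $b$ can grow.

Fix $\theta<0$, a scale $\ell>0$ and any $\omega_0>0$. Set $\xi_0=\sqrt{1+2\omega_0/3}$ and $g=(\xi_0-1)/2>0$. For a large parameter $M$, choose

$$\xi(\phi)=\xi_0+y\,e^{M-y}\,\psi(y/M),\qquad y=\phi/\ell. \tag{4.2}$$

Here $\psi$ is a fixed smooth function with $0\le\psi\le1$, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. We use the reheating law (3.7) with $\phi_1=3M\ell$, so that $\omega=\omega_0$ from reheating onwards.

**Result 5.** *Fix $\delta$. There is a constant $C$ such that, for all large $M$, this theory has a nonempty open set of solutions with the following properties.*

1. *They are past causally complete, have no particle horizon, and pass through a bounce.*
2. *They then inflate in both frames for at least $g\ln M-C$ e-folds. During this stage $aH$ and $\tilde a\tilde H$ grow by a factor of at least $e^{M/2}/C$.*
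3. *They keep expanding and enter a $\delta$-radiation era with $\omega=\omega_0$ and $N\ge\ln M-C$.*
4. *The comoving distance travelled by light during the inflationary stage alone exceeds $1/(aH)$, at any time in that era, by a factor of at least $e^{M/2}/(CM)$.*

Property 4 is the condition for sufficient inflation used in [3,7], evaluated in the radiation era.

*The solution.* Put $\lambda=|\theta|\Pi/\ell$. For $y\le2M$ we have $F=g/\phi+e^{M-y}/(2\ell)$, and (4.1) gives

$$\alpha=\text{const}+g\Big(\ln y+\frac\lambda y\Big)+\frac{\lambda-1}{2}\,e^{M-y}. \tag{4.3}$$

Take $\lambda=1$. The last term vanishes, and there is a bounce at $y=1$. As $y\to0$, we have $\xi\to\xi_0$ and $\zeta\simeq g/y$, so the proof of Result 4(b) applies. This gives property 1.

*Inflation.* Using $dt=6\xi a^3d\phi/\Pi$, we find that both $aH$ and $\tilde a\tilde H$ are positive constant multiples of

$$J=\frac{y-y_b}{y^2\,\xi\,a^2}, \tag{4.4}$$

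with $y_b=1$ in the Jordan frame and $y_b=2g/\xi_0<1$ in the Einstein frame. Define $m=ye^{M-y}/\xi\in(0,1)$. For $1<y\le2M$,

$$\frac{d\ln J}{dy}=\frac1{y-y_b}-\frac2y+m\Big(1-\frac1y\Big)-\frac{2g(y-1)}{y^2}\ \ge\ m-\frac{\xi_0+1}{y}.$$

Let $y_0=4(\xi_0+1)$. On $y_0\le y\le M$ we have $m\ge y/(\xi_0+y)\ge4/5$, and therefore

$$\frac{d\ln J}{dy}>\frac12. \tag{4.5}$$

Both frames accelerate on this interval, and $J$ grows by at least $e^{(M-y_0)/2}$. By (4.3), $\alpha$ grows by at least $g[\ln(M/y_0)-1]$, and $\ln\tilde a$ grows by more. This is property 2.

*Exit.* On $M\le y\le2M$, the function $\xi$ decreases and $a$ grows by at most $2^g$. By (4.4), $aH$ stays above $2^{-2g-1}$ times its value at $y=M$.

On $2M\le y\le3M$, the quantity $\xi-\xi_0$ and its $y$ derivatives are $O(Me^{-M})$. They are negligible beside $d\alpha/dy\simeq g/y$, so $H$ stays positive and $aH$ changes by a bounded factor.

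At $\phi=\phi_1$ we have $r_1=1$ and $\chi_1=-1/(3M)$. We use the free constant in (4.3) to give $E_1$ a small value independent of $M$. Result 3 then supplies a radiation era with $N\ge\ln M-C$. On the intervening interval $0\le u\le u_*$,

$$v=1-r/\xi_0+O(1/M)\ge1-1/\xi_0-O(1/M)>0 .$$

So the expansion is never interrupted, which proves property 3.

*Sufficient inflation.* After $\phi_1$ we have $aH=\rho_*v/(\Pi E)$. This changes by a bounded factor for $0\le u\le u_*$. In the radiation era, $v$ and $E$ are nearly constant, while $\Pi=\chi\phi/\theta$ grows by a factor $O(M)$. Hence, throughout that era,

$$\frac1{aH}\le\frac{CM}{(aH)_{y=M}} .$$

Between $y_0$ and $y_0+1$, light travels the comoving distance $\int d\alpha/(aH)$. The increase of $\alpha$ there is a positive number independent of $M$. By (4.5), this distance is at least $e^{M/2}/[C\,(aH)_{y=M}]$. Property 4 follows after enlarging $C$.

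*Openness.* The asymptotic argument for property 1 holds for all nearby $\Pi$, $s$ and $S$, by (3.1). The remaining properties concern a compact time interval. They can be made strict by starting with $\delta/2$ and enlarging $C$, so they hold for all nearby data, including data with small shear. This completes the proof of Result 5.

The open set is narrow, as the last term of (4.3) shows. Such tuning is not special to the coupling (4.2). Suppose, for any $\omega(\phi)$, that $\tilde a$ increases between $\phi_a$ and $\phi_b$ while $\tilde a\tilde H$ grows by $e^n$. Then (4.1) gives

$$0<b(\phi_a)<e^{-n}\,b(\phi_b).$$

Now $b(\phi_a)$ is an affine function of $\Pi$ that equals $1$ at $\Pi=0$. If the inflation is to start at a given $\phi_a$ and end with $b$ of order one, $\Pi$ must therefore be fixed to a relative accuracy of order $e^{-n}$.

## V. Conclusions

We have determined whether the bracket $\{\alpha,\phi\}=\theta$ can connect a kinetic phase of BD cosmology to a standard radiation era.

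On the D branch it cannot. The end of acceleration found in [7] is real, but the deformation leaves the sign of $P_\alpha$ unchanged. A radiation era on this branch is limited to $(2\xi+\frac12)\delta$ e-folds, and for the parameters of [7] ordinary matter causes a big crunch.

On the X branch it can. For constant $\omega$, condition (3.11) is necessary for a horizon-free vacuum stage followed by a long radiation era. With suitable $\Pi$ and $a_0$, it is also sufficient. With the coupling (4.2), one solution contains a complete nonsingular past, arbitrarily long inflation in both frames, and an arbitrarily long radiation era. The final coupling can satisfy the Solar System bound, which removes the small-$\omega$ difficulty noted in [7].

The analysis has the following limitations.

- The model is homogeneous and spatially flat. We have not treated perturbations or given a covariant theory behind the bracket.
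- The reheating law (3.7) is phenomenological, and the successful solutions contain no matter before it acts.
- Result 5 is an existence result. It uses a chosen $\omega(\phi)$ and a tuned momentum, and a radiation era of $N$ e-folds is guaranteed only for $M$ of order $e^N$.
- During the radiation era $|\chi|$ grows in proportion to $a$, so the deformation eventually becomes important again. Its return can be postponed arbitrarily, but we do not claim future completeness.
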